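\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ec}{\E^{\circ}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\T}{\top}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ths}{\theta^{*}}
\newcommand{\thb}{\breve{\theta}}
\newcommand{\zH}{z_{\mathbb{H}}}
\newcommand{\Dc}{\Delta_{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Lo}{(\mathcal{L}_{0})}
\newcommand{\LL}{(\mathcal{L})}
\newcommand{\ED}[1]{(E\!D_{#1})}
\DeclareMathOperator*{\osc}{osc}
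\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator*{\argmax}{argmax}

\title{A short proof of the Bernstein--von Mises Theorem\\ for growing parameter dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the finite sample Bernstein--von Mises Theorem
of Spokoiny (2013), which allows a non-concave log-likelihood, a misspecified model, and,
in the i.i.d.\ case, any dimension $p$ with $p^{3}/n$ small.
Jensen's and Markov's inequalities replace the chaining bounds for random fields.
The contraction of the posterior and the approximation of its probabilities, Laplace transform,
mean and covariance are then read off from one exponential family of densities.
All bounds keep their original constants.
The original statement is false with the printed condition on the localization radius.
We amend this condition in three places and show by examples that none of the amendments can be omitted.
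\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F15. Secondary 62F25.

\section{Introduction}

The Bernstein--von Mises (BvM) Theorem says that in a regular model the posterior is close to a
normal law whose covariance is the inverse Fisher information.
For a fixed model and a large sample see \citet{vdV1998} and, under misspecification, \citet{KlVa2012}.
Early results for a growing dimension are due to \citet{Gh1999,Gh2000}.

\citet{Sp2013}, cited below as [S], stated a version for one finite sample and a general smooth
quasi log-likelihood; this is Theorem~2.4 of that paper.
Its proof starts from the chaining bound of \citet{Sp2012} and extends it to vector fields in order to
control the gradient of the log-likelihood.
It continues with two slicing arguments and with separate upper and lower estimates of posterior integrals.
\citet{PaSp2015} apply the same approach to semiparametric problems.
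Later proofs that avoid empirical processes work in other settings.
\citet{SpPa2019} assume a linear stochastic component and a concave expected log-likelihood.
\citet{Ka2025} reaches the better range ``$p^{2}/n$ small'' for generalized linear models and multinomial data,
using concavity and a log-Sobolev technique from \citet{KGB2022}.
\citet{Br2026} treats log-concave posteriors in a fixed dimension by convex analysis.

This paper gives an elementary proof in the generality of [S]. It has three steps.
\begin{enumerate}
\item The oscillation of a function on a convex set is controlled by one integral of the exponential of
its gradient. The expectation of this integral is bounded by Fubini's theorem.
This is the only probabilistic estimate, and it needs neither nets nor a uniform bound on the gradient.
\item One deterministic inequality bounds the tails of the posterior, of its exponential tilts, and of the
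approximating normal laws.
\item The log-density ratios and the log-normalizing constants of all these tilts are then confined to one
short interval. Every assertion of the theorem follows from this fact and the tail bound.
\end{enumerate}
No result of [S] or \citet{Sp2012} is used.
We obtain all conclusions of Theorem~2.4 in [S], with the same constants and the same probability.
Its condition on the radius of the local set has to be corrected, however.
Remark~\ref{Rchanges} lists the changes and Section~\ref{Sexamples} gives the counterexamples that force them.

The tools have familiar origins.
The first step combines the segment averaging behind Morrey's inequality \citep[Lemma~7.16]{GT2001}
with the idea of \citet{GRR1970} of bounding increments by a single integral.
Its use of Jensen's inequality is a special case of the Donsker--Varadhan variational principle.
For related bounds on the norm of a random vector see \citet{Zh2024} and \citet{LPC2025}.
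The split into a local zone and a tail is classical, and a linear bound on the log-likelihood in the tail
is also used by \citet{Ka2025} and \citet{Br2026}.
From [S] we keep the union bound over a geometric sequence of radii, and the device of
bounding the posterior mean by comparing the second moment with the variance.

We now fix the set-up.
The data $\Y$ have law $\P$, and $L(\theta)$, $\theta\in\Theta\subseteq\R^{p}$, is the log-likelihood of a
parametric family that need not contain $\P$. Put
\[
 \ths=\argmax_{\theta\in\Theta}\E L(\theta),\qquad
 D_{0}^{2}=-\nabla^{2}\E L(\ths),\qquad
 \xi=D_{0}^{-1}\nabla L(\ths),\qquad
 \thb=\ths+D_{0}^{-1}\xi ,
\]
where $D_{0}$ is symmetric and positive definite.
The prior is flat, so that given $\Y$ the parameter $\vartheta$ has a density proportional to
$\ex^{L(\theta)}$ on $\Theta$.
Its conditional mean and covariance are $\bar\vartheta$ and $\mathfrak{S}^{2}$.
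We write $\gamma$ for a standard normal vector in $\R^{p}$, $\|\cdot\|$ for the Euclidean norm,
$\|\cdot\|_{\infty}$ for the operator norm, and $\osc_{A}f=\sup_{A}f-\inf_{A}f$.

Section~\ref{Smain} contains the conditions, the theorem and the examples.
Section~\ref{Sproofs} contains the proof.
Two elementary lemmas are proved in the Appendix.

\section{Main results}\label{Smain}

\subsection{Conditions}

Fix $x\ge0$ and a radius $r_{0}>0$, and let
$\Theta_{0}(r)=\{\theta\in\Theta:\|D_{0}(\theta-\ths)\|\le r\}$.
We assume that $\Theta$ is convex and contains the whole ellipsoid $\|D_{0}(\theta-\ths)\|\le r_{0}$.
Both properties are used tacitly in [S], where $L$ is expanded along segments and Gaussian densities
are integrated over this ellipsoid.
Let $\zeta(\theta)=L(\theta)-\E L(\theta)$. The following conditions come from [S].

\begin{description}
\item[$\Lo$] \emph{The function $\E L$ is twice continuously differentiable, and for some
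$\delta(r_{0})\le1/2$}
\[
 \|D_{0}^{-1}\nabla^{2}\E L(\theta)D_{0}^{-1}+I_{p}\|_{\infty}\le\delta(r_{0}),
 \qquad\theta\in\Theta_{0}(r_{0}).
\]
\item[$\LL$] \emph{For each $r\ge r_{0}$ there is $b(r)>0$ such that}
\[
 2\{\E L(\ths)-\E L(\theta)\}\ge b(r)\|D_{0}(\theta-\ths)\|^{2},\qquad\theta\in\Theta_{0}(r).
\]
\item[$\ED{2}$] \emph{The process $\zeta$ is twice differentiable, and there are $\omega>0$, $g>0$, $\nu_{0}\ge1$
such that for all $\theta\in\Theta$ and all unit vectors $v,w$}
\[
 \log\E\exp\Bigl\{\frac{\lambda}{\omega}\,v^{\T}D_{0}^{-1}\nabla^{2}\zeta(\theta)D_{0}^{-1}w\Bigr\}
 \le\frac{\nu_{0}^{2}\lambda^{2}}{2},\qquad|\lambda|\le g .
\]
\end{description}
Here $g$ is the common lower bound for the constants $g(r)$ of [S].
We only need the following weaker form of $\ED{2}$.
\begin{description}
\item[$\ED{1}$] \emph{The process $\zeta$ is continuously differentiable, and there are $g>0$, $\nu_{0}\ge1$ and
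a non-increasing function $\omega(r)>0$ such that for all $r\ge r_{0}$, $\theta\in\Theta_{0}(r)$ and all unit vectors $v$}
\[
 \log\E\exp\Bigl\{\frac{\lambda}{r\,\omega(r)}\,v^{\T}D_{0}^{-1}\bigl(\nabla\zeta(\theta)-\nabla\zeta(\ths)\bigr)\Bigr\}
 \le\frac{\nu_{0}^{2}\lambda^{2}}{2},\qquad|\lambda|\le g .
\]
\end{description}
Condition $\ED{2}$ implies $\ED{1}$ with $\omega(r)\equiv\omega$.
To see this, write the increment of the gradient as
$\int_{0}^{1}\nabla^{2}\zeta(\ths+t(\theta-\ths))(\theta-\ths)\,dt$ and apply Jensen's inequality in $t$.

The entropy function of [S] can be written as
\begin{equation}\label{zH}
 \zH(x)=\min_{0<\mu\le g}\Bigl\{\frac{\mu}{2}+\frac{2p+x}{\mu}\Bigr\}.
\end{equation}
It increases with $x$ and equals $\sqrt{4p+2x}$ when $4p+2x\le g^{2}$.
Finally, $z(B,x)$ denotes any number such that
\begin{equation}\label{zB}
 \P\bigl(\|\xi\|>z(B,x)\bigr)\le2\ex^{-x}.
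\end{equation}

\begin{remark}
In [S] there are two further conditions, $\ED{0}$ and $(\mathcal{I})$.
They require that $\log\E\exp\{\lambda v^{\T}\nabla\zeta(\ths)/\|V_{0}v\|\}\le\nu_{0}^{2}\lambda^{2}/2$
for $v\neq0$ and $|\lambda|\le g$, with a matrix $V_{0}^{2}\le\mathfrak{a}^{2}D_{0}^{2}$.
Their only role is to supply a value in \eqref{zB} in terms of $B=D_{0}^{-1}V_{0}^{2}D_{0}^{-1}$.
Our theorem accepts any such value.
For instance, \eqref{norm} below, applied to $\xi/(\mathfrak{a}\nu_{0})$, and Markov's inequality show that
$2\mathfrak{a}\nu_{0}\zH(x)$ is admissible.
\end{remark}

\subsection{The Bernstein--von Mises Theorem}

Define
\[
 \Dc=\bigl\{\delta(r_{0})+6\nu_{0}\,\zH(x)\,\omega(r_{0})\bigr\}r_{0}^{2},
 \qquad
 \varrho(r,x)=6\nu_{0}\,\zH\bigl(x+\log(2r/r_{0})\bigr)\,r\,\omega(r).
\]
Under $\ED{2}$, the first quantity is the error term $\Dc(x)=r_{0}\diamondsuit(r_{0},x)$ of [S].

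\begin{theorem}\label{TBvM}
Assume $\Lo$, $\LL$, and either $\ED{2}$ or $\ED{1}$.
Let $z\ge z(B,x)$ satisfy
\begin{equation}\label{floor}
 z^{2}\ge p/2+4x+44 ,
\end{equation}
and let
\begin{equation}\label{radius}
 r^{2}b^{2}(r)\ge x+2p+4z^{2}+8r\,b(r)\,\varrho(r,x)
\end{equation}
for every $r\ge r_{0}$ of the form $r=\|D_{0}(\theta-\ths)\|$, $\theta\in\Theta$.
Then on an event of probability at least $1-5\ex^{-x}$ the posterior is proper and
\begin{align}
 \P\bigl(\vartheta\notin\Theta_{0}(r_{0})\mid\Y\bigr)&\le\ex^{-x},\label{contr}\\
 \|D_{0}(\bar\vartheta-\thb)\|^{2}&\le4\Dc+4\ex^{-x},\label{mean}\\
 \|I_{p}-D_{0}\mathfrak{S}^{2}D_{0}\|_{\infty}&\le4\Dc+4\ex^{-x}.\label{cov}
\end{align}
On the same event, every measurable $A\subseteq\R^{p}$ satisfies
\begin{equation}\label{sets}
\begin{aligned}
 \P\bigl(D_{0}(\vartheta-\thb)\in A\mid\Y\bigr)
 &\ge\exp\{-2\Dc-3\ex^{-x}\}\,\P(\gamma\in A)-\ex^{-x},\\
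 \P\bigl(D_{0}(\vartheta-\thb)\in A\mid\Y\bigr)
 &\le\exp\{2\Dc+2\ex^{-x}\}\,\P(\gamma\in A)+\ex^{-x},
\end{aligned}
\end{equation}
and every $\lambda\in\R^{p}$ with $\|\xi+\lambda\|\le z$ satisfies
\begin{equation}\label{laplace}
 \Bigl|\log\E\bigl[\exp\{\lambda^{\T}D_{0}(\vartheta-\thb)\}\mid\Y\bigr]-\|\lambda\|^{2}/2\Bigr|
 \le2\Dc+\ex^{-x}.
\end{equation}
If $z\ge z(B,x)+\sqrt{p}$, then \eqref{laplace} holds for all $\lambda$ with $\|\lambda\|^{2}\le p$.
\end{theorem}

\begin{remark}\label{Rchanges}
The bounds \eqref{contr}--\eqref{laplace} are those of [S], and $\Dc$ is not assumed to be small.
Condition \eqref{radius} also has the form and the constants given there, with three changes.
\begin{enumerate}
\item[(i)] The factor $r$ in $\varrho(r,x)$ is missing in [S].
The stochastic remainder on $\Theta_{0}(r)$ has order $\omega r^{2}\zH$, as in $\Dc$, but the first
display in the proof of Theorem~2.1 of [S] gives it order $\omega r\zH$.
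\item[(ii)] In [S] one has $z=z(B,x)$, which can be arbitrarily small.
Some lower bound such as \eqref{floor} is needed; we have not optimized its constants.
For $B=I_{p}$, the working value $z^{2}(B,x)=p+6x$ of [S] already satisfies \eqref{floor} when $p+4x\ge88$.
\item[(iii)] For \eqref{laplace} on the whole ball $\|\lambda\|^{2}\le p$, and only for this claim, we add
$\sqrt{p}$ to $z(B,x)$. The proof in [S] estimates only the part of the Laplace transform that comes
from $\Theta_{0}(r_{0})$.
\end{enumerate}
We do not use the monotonicity of $r\,b(r)$ or the additional radius condition of Theorem~2.1 in [S].
\end{remark}

\begin{remark}
Since $b(r)\le1$, condition \eqref{radius} with a constant $\omega(r)$ can hold only for a bounded $\Theta$.
Example~\ref{Efactor} shows that $\ED{2}$ is indeed insufficient on an unbounded set.
Such sets are covered by $\ED{1}$ with a decreasing $\omega(r)$.
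If $r\,\omega(r)$ is constant, then $\varrho(r,x)$ takes the form printed in [S].
In a generalized linear model $\zeta$ is linear and every function $\omega(r)$ is admissible.
\end{remark}

\subsection{Critical dimension and counterexamples}\label{Sexamples}

In the regular i.i.d.\ case considered in [S] one has $\delta(r_{0})\asymp r_{0}/\sqrt{n}$,
$\omega\asymp1/\sqrt{n}$ and $r_{0}^{2}\asymp\zH^{2}(x)\asymp p+x$.
Changes (ii) and (iii) preserve the order of $r_{0}$, and after change (i) the last term of \eqref{radius}
asks that $\zH\,\omega$ be small compared with $b(r)$.
Hence $\Dc\asymp\sqrt{(p+x)^{3}/n}$, and the theorem applies when $p^{3}/n$ is small.

The next examples satisfy all hypotheses printed in [S].
They show that each change in Remark~\ref{Rchanges} is needed even if the other two are made.
In both examples $L$ is bounded from above. After subtracting a constant, $\ex^{L}$ is thus a sub-probability
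density with respect to $\P$, and the missing mass can be put on one extra point.
So $L$ is the log-likelihood of a genuine misspecified model.

\begin{example}[The factor $r$]\label{Efactor}
Let $\Theta=\R$. Take a smooth function $0\le\chi\le1$ that is supported in $(1,2)$ and equals one on some interval.
Let $Y_{0},Y_{1},\dots$ be i.i.d.\ and symmetric, with values in $\{0,\pm1\}$ and $\P(Y_{j}=1)=\alpha>0$. Put
\[
 L(\theta)=-\frac{\theta^{2}}{2}\Bigl\{1-\sum_{j\ge0}Y_{j}\,\chi(2^{-j}\theta)\Bigr\}.
\]
Then $\ths=0$, $D_{0}=1$, $\xi=0$, $\delta(r_{0})=0$ and $b(r)\equiv1$.
Each value $\zeta''(\theta)$ is a uniformly bounded multiple of a single $Y_{j}$.
Hence $\ED{2}$ holds with $\nu_{0}=1$, any $g$ and any prescribed $\omega>0$ once $\alpha$ is small enough.
Without the factor $r$ in $\varrho$, all radius conditions hold for large $r_{0}$, whatever the value of $z$.
But $L$ vanishes on an interval of length proportional to $2^{j}$ whenever $Y_{j}=1$.
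The posterior is therefore improper almost surely.
\end{example}

\begin{example}[The size of $z$]
Let $\Y$ be uniform on $\{\pm1\}^{p}$, $\Theta=\{\|\theta\|<T\}$, $r_{0}^{2}=x+2p+4z^{2}+1$, and
\[
 L(\theta)=\sigma\,\Y^{\T}\theta-\psi(\|\theta\|).
\]
Here $\psi$ is smooth, $\psi(r)=r^{2}/2$ for $r\le r_{0}$, and $\psi(r)\ge r_{0}r/2$ for $r\ge r_{0}$, with
equality for $r\ge r_{0}+1$.
Then $\ths=0$, $D_{0}=I_{p}$, $\xi=\sigma\Y$ and $\delta(r_{0})=0$.
We can take $b(r)=r_{0}/\min(r,T)$, $\nu_{0}=1$ and $\omega=T^{-2}$.
For large $T$, both \eqref{radius} and the radius conditions of [S] hold, and $\Dc\to0$ as $T\to\infty$.

For (ii), let $p=1$ and $\sigma=0$, choose $V_{0}$ so small that $z(B,x)\le1$, and take $z=2$.
For large $T$ the posterior mass outside $\Theta_{0}(r_{0})$ is at least a constant times
$r_{0}^{-1}\ex^{-r_{0}(r_{0}+1)/2}=\ex^{-x/2-O(\sqrt{x})}$. This contradicts \eqref{contr} for large $x$.

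For (iii), let $\sigma=1$ and $V_{0}=I_{p}$, fix $x\ge3$, and take $p$ large and $z^{2}=z^{2}(B,x)=p+O(\sqrt{p})$.
Then \eqref{floor} holds and $\|\xi\|=\sqrt{p}<r_{0}/2<2\sqrt{p}$.
As $T\to\infty$, the integral $\int_{\Theta}\ex^{L}$ stays bounded while
$\int_{\Theta}\ex^{L(\theta)+\xi^{\T}\theta}d\theta\to\infty$.
So \eqref{laplace} fails for $\lambda=\xi$, although $\|\lambda\|^{2}=p$.
\end{example}

\section{Auxiliary results and proofs}\label{Sproofs}

We assume the conditions of Theorem~\ref{TBvM} and use the variable $u=D_{0}(\theta-\ths)$.
It ranges over a convex set $U$ that contains the ball $U_{0}=\{\|u\|\le r_{0}\}$. Write
\[
 L(\theta)-L(\ths)=\xi^{\T}u-K(u)+S(u),\qquad K(u)=\E L(\ths)-\E L(\theta).
\]
Since $\nabla\E L(\ths)=0$, we have $\nabla S(u)=D_{0}^{-1}\{\nabla\zeta(\theta)-\nabla\zeta(\ths)\}$. Set
\[
 m=\sqrt{z^{2}+p/2},\qquad\eps=\ex^{-x}/3,\qquad\tau=\tfrac43\Dc+3\eps .
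\]
Letting $\theta\to\ths$ in $\LL$ gives $b(r_{0})\le1$. Thus \eqref{radius} at $r=r_{0}$ implies $r_{0}\ge2m$.

\subsection{Local and global bounds for the log-likelihood}

Let $F=-K+S-\min_{U_{0}}S$ on $U$, and $F=-\infty$ outside $U$.
The posterior density of $u$ is proportional to $\exp\{\xi^{\T}u+F(u)\}$.

\begin{proposition}\label{Pshape}
On an event of probability at least $1-3\ex^{-x}$,
\begin{gather}
 \osc_{u\in U_{0}}\bigl\{F(u)+\|u\|^{2}/2\bigr\}\le\tfrac43\Dc,\label{local}\\
 F(u)\ge-\tfrac34\|u\|^{2}\quad\text{for }u\in U_{0},\qquad
 F(u)\le-m\|u\|\quad\text{for }u\notin U_{0}.\label{global}
\end{gather}
\end{proposition}

\begin{proof}
Let $r_{k}=(3/2)^{k/2}r_{0}$ and $U_{k}=U\cap\{\|u\|\le r_{k}\}$.
Put $x_{0}=x$ and $x_{k}=x+\log(2r_{k-1}/r_{0})$ for $k\ge1$.
By $\ED{1}$ and $\nu_{0}\ge1$, Lemma~\ref{Losc} applies to $S/\{\nu_{0}r_{k}\omega(r_{k})\}$ on $U_{k}$ with $d=2r_{k}$.
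Therefore
\begin{equation}\label{oscS}
 \osc_{U_{k}}S\le8\nu_{0}\,\zH(x_{k})\,\omega(r_{k})\,r_{k}^{2}\qquad\text{for all }k\ge0,
\end{equation}
except on an event of probability at most
\[
 \frac{2}{\ex}\sum_{k\ge0}\ex^{-x_{k}}
 =\frac{2}{\ex}\Bigl\{1+\frac{1}{2(1-\sqrt{2/3})}\Bigr\}\ex^{-x}<3\ex^{-x}.
\]
On $U_{0}$, condition $\Lo$ and Taylor's formula give $|K(u)-\|u\|^{2}/2|\le\delta(r_{0})\|u\|^{2}/2$.
Together with \eqref{oscS} for $k=0$, this proves \eqref{local}.
It also gives $F(u)\ge-K(u)\ge-\frac34\|u\|^{2}$ on $U_{0}$.

Now let $u\in U$ with $r=\|u\|\in(r_{k-1},r_{k}]$, $k\ge1$, and write $b=b(r)$, $\varrho=\varrho(r,x)$.
Since $r_{k}^{2}\le\frac32r^{2}$, the right side of \eqref{oscS} is at most $2r\varrho$.
By $\LL$ we get $F(u)\le-r(rb-4\varrho)/2$.
Condition \eqref{radius} gives $rb>8\varrho$ and $(rb-4\varrho)^{2}\ge r^{2}b^{2}-8rb\varrho\ge4m^{2}$.
Hence $F(u)\le-mr$.
\end{proof}

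From now on we fix data for which \eqref{local}, \eqref{global} and $\|\xi\|\le z(B,x)$ hold.
By \eqref{zB}, such data have probability at least $1-5\ex^{-x}$.
The rest of the proof is deterministic.

\subsection{Tails and local Gaussian approximation}

For $\|a\|\le z$ define
\[
 Z(a)=\int\ex^{a^{\T}u+F(u)}\,du,\qquad q_{a}(u)=\frac{\ex^{a^{\T}u+F(u)}}{Z(a)},
\]
and let $\phi_{a}$ be the density of $\mathcal{N}(a,I_{p})$.
We have $0<Z(a)<\infty$ by \eqref{local}, \eqref{global} and $z<m$.
In particular the posterior is proper, and its density is $q_{\xi}$.
Put $c(a)=\log Z(a)-\|a\|^{2}/2-\frac{p}{2}\log(2\pi)$.

\begin{proposition}\label{Pfamily}
Let $\|a\|\le z$ and $\|a'\|\le z$. Then
\begin{gather}
 \int_{\|u\|>r_{0}}\bigl(1+\|u-a\|^{2}\bigr)f(u)\,du\le\eps
 \qquad\text{for }f=q_{a}\text{ and for }f=\phi_{a},\label{tails}\\
 \ex^{-\tau}\phi_{a}\le q_{a}\le\ex^{\tau}\phi_{a}\quad\text{on }U_{0},
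 \qquad\qquad|c(a)-c(a')|\le\tau.\label{ratio}
\end{gather}
\end{proposition}

\begin{proof}
For $q_{a}$, the bound \eqref{tails} is immediate from \eqref{global} and Lemma~\ref{Ltail}.
The density $\phi_{a}$ has the same form with $-\|u\|^{2}/2$ in place of $F$.
This function also satisfies \eqref{global} because $r_{0}\ge2m$, so \eqref{tails} holds for $\phi_{a}$ too.

With $R(u)=F(u)+\|u\|^{2}/2$ we have $\ex^{c(a)}q_{a}=\ex^{R}\phi_{a}$.
Integrate this identity over $U_{0}$, where both densities have mass between $1-\eps$ and $1$. This gives
\[
 \inf_{U_{0}}R+\log(1-\eps)\le c(a)\le\sup_{U_{0}}R-\log(1-\eps).
\]
So all the numbers $c(a)$, $\|a\|\le z$, and $R(u)$, $u\in U_{0}$, lie in one interval.
By \eqref{local} and $\eps\le1/3$, its length is at most $\frac43\Dc-2\log(1-\eps)\le\tau$.
Both parts of \eqref{ratio} follow.
\end{proof}

\subsection{Proof of Theorem~\ref{TBvM}}

Let $\eta=D_{0}(\vartheta-\thb)=u-\xi$ and $C=U_{0}-\xi$.
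We write $\Ec$ for the posterior expectation.
Expectations involving $\gamma$ are taken with $\xi$ fixed.

\paragraph{Contraction and probabilities of sets.}
The bound \eqref{contr} is contained in \eqref{tails} with $a=\xi$.
Splitting $A$ into $A\cap C$ and $A\setminus C$, we get from \eqref{tails} and \eqref{ratio}
\[
 \ex^{-\tau}\{\P(\gamma\in A)-\eps\}\le\P(\eta\in A\mid\Y)\le\ex^{\tau}\P(\gamma\in A)+\eps .
\]
This implies \eqref{sets}, since $\tau\le2\Dc+\ex^{-x}$.

\paragraph{Laplace transform.}
If $\|\xi+\lambda\|\le z$, then
\[
 \log\Ec\ex^{\lambda^{\T}\eta}=\log\frac{Z(\xi+\lambda)}{Z(\xi)}-\lambda^{\T}\xi
 =\frac{\|\lambda\|^{2}}{2}+c(\xi+\lambda)-c(\xi),
\]
and \eqref{laplace} follows from \eqref{ratio}.
The last claim of the theorem follows from $\|\xi\|\le z(B,x)$.

\paragraph{Moments.}
Fix a unit vector $v$, and let $X=v^{\T}\eta$, $\bar X=\Ec X$ and $N=v^{\T}\gamma$.
The density $\rho(t)=(2\pi t)^{-1/2}\ex^{-t/2}$ of $N^{2}$ satisfies $\rho(t+2\tau)\le\ex^{-\tau}\rho(t)$.
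Hence $\E(N^{2}-2\tau)_{+}\le\ex^{-\tau}$, and \eqref{tails}, \eqref{ratio} give
\[
 \Ec X^{2}\le\eps+2\tau+\Ec\bigl[(X^{2}-2\tau)_{+}\Ind(\eta\in C)\bigr]\le1+2\tau+\eps .
\]
Next, $\E(N-\bar X)^{2}=1+\bar X^{2}$ and $(N-\bar X)^{2}\le(1+\bar X^{2})(1+\|\gamma\|^{2})$.
So the same two bounds give
\[
 \Ec(X-\bar X)^{2}\ge\ex^{-\tau}\,\E\bigl[(N-\bar X)^{2}\Ind(\gamma\in C)\bigr]
 \ge\ex^{-\tau}(1+\bar X^{2})(1-\eps)\ge1-\tau-\eps .
\]
Since $\Ec X^{2}=\Ec(X-\bar X)^{2}+\bar X^{2}$, we conclude that
\[
 \bar X^{2}\le3\tau+2\eps,\qquad\bigl|\Ec(X-\bar X)^{2}-1\bigr|\le2\tau+\eps .
\]
Both right sides are at most $4\Dc+11\eps\le4\Dc+4\ex^{-x}$.
Taking the supremum over $v$ proves \eqref{mean} and \eqref{cov}. \qed

\appendix

\section{A bound for the oscillation of a random process}

\begin{lemma}\label{Losc}
Let $W\subset\R^{p}$ be a convex set of positive volume and diameter at most $d$.
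Let $f$ be a continuously differentiable random function on $W$ such that
$\E\exp\{a^{\T}\nabla f(u)\}\le\exp(\|a\|^{2}/2)$ for all $u\in W$ and $\|a\|\le g$.
Then for $x\ge0$
\[
 \P\Bigl(\osc_{W}f>4d\,\zH(x)\Bigr)\le(2/\ex)^{p}\,\ex^{-x}.
\]
\end{lemma}

\begin{proof}
Write $\avg_{A}$ for the average over a set $A$ with respect to Lebesgue measure.
If $A'\subseteq A$ and $\operatorname{vol}A'=t^{p}\operatorname{vol}A$, then Jensen's inequality gives
\begin{equation}\label{jensen}
 \avg_{A'}G\le\log\avg_{A'}\ex^{G}\le\log\avg_{A}\ex^{G}+p\log(1/t).
\end{equation}
We use this twice. Let $\mu\in(0,g]$ attain the minimum in \eqref{zH}.

First take $G(a)=a^{\T}w$ with $w\ne0$, let $A$ be the ball $\|a\|\le\mu$, and let $A'$ be the ball of
radius $\mu/2$ centered at $\mu w/(2\|w\|)$.
We obtain $\ex^{\mu\|w\|/2}\le2^{p}\avg_{A}\ex^{a^{\T}w}$, which also holds for $w=0$.
With $w=\nabla f(u)$, Fubini's theorem yields
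\begin{equation}\label{norm}
 \E\exp\{\mu\|\nabla f(u)\|/2\}\le2^{p}\,\ex^{\mu^{2}/2}.
\end{equation}
The average $M=\avg_{W}\exp\{\mu\|\nabla f\|/2\}$ has the same bound on its expectation.
By Markov's inequality, $\log M\le\mu^{2}/2+p+x$ except on an event of probability at most $(2/\ex)^{p}\ex^{-x}$.

Now fix any $u\in W$. For $0<t\le1$ the set $W_{t}=u+t(W-u)$ lies in $W$ and has volume
$t^{p}\operatorname{vol}W$.
Integrate $\nabla f$ along the segment from $u$ to $u'$, average over $u'\in W$, and apply \eqref{jensen}
with $G=\mu\|\nabla f\|/2$:
\[
 |f(u)-\avg_{W}f|\le d\int_{0}^{1}\avg_{W_{t}}\|\nabla f\|\,dt
 \le\frac{2d}{\mu}\int_{0}^{1}\Bigl\{\log M+p\log\frac1t\Bigr\}dt=\frac{2d}{\mu}(\log M+p).
\]
Outside the exceptional event the right side is at most $2d\,\zH(x)$, for all $u$ at once.
\end{proof}

\section{An inequality for tail integrals}

\begin{lemma}\label{Ltail}
Let $z$ satisfy \eqref{floor}, and let $m^{2}=z^{2}+p/2$, $r_{0}\ge2m$ and $\|a\|\le z$. Then
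\[
 \int_{\|u\|>r_{0}}\bigl(1+\|u-a\|^{2}\bigr)\,\ex^{a^{\T}u-m\|u\|}\,du
 \le\frac{\ex^{-x}}{3}\int_{\|u\|\le r_{0}}\ex^{a^{\T}u-3\|u\|^{2}/4}\,du .
\]
\end{lemma}

\begin{proof}
Call the two integrals $J_{1}$ and $J_{0}$, from left to right.
The integrand of $J_{0}$ is $(4\pi/3)^{p/2}\ex^{\|a\|^{2}/3}$ times the density of
$\mathcal{N}(\frac23a,\frac23I_{p})$.
Under this law the mean of $\|u\|^{2}$ is $\frac49\|a\|^{2}+\frac23p\le r_{0}^{2}/3$.
By Markov's inequality,
\[
 J_{0}\ge\tfrac23(4\pi/3)^{p/2}\ex^{\|a\|^{2}/3}.
\]

Put $\kappa=(\|a\|^{2}+p/2)^{1/2}\le m$ and $h(u)=\kappa\|u\|-a^{\T}u$.
Then $\|u\|\le h(u)/(\kappa-\|a\|)\le4m\,h(u)/p$.
For $\|u\|>r_{0}$ we also have $1+\|u-a\|^{2}\le3\|u\|^{2}$ and
$(m-\kappa)\|u\|\ge m^{2}-\kappa^{2}\ge(z^{2}-\|a\|^{2})/3$. Hence
\[
 J_{1}\le\frac{48m^{2}}{p^{2}}\,\ex^{(\|a\|^{2}-z^{2})/3}\int_{\R^{p}}h^{2}\ex^{-h}\,du .
\]
Squaring $\kappa\|u\|\le1+a^{\T}u$ shows that $\{h\le1\}$ is an ellipsoid with one semi-axis $2\kappa/p$ and
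$p-1$ semi-axes $\sqrt{2/p}$.
Its volume is $V=v_{p}\,\kappa\,(2/p)^{(p+1)/2}$, where $v_{p}$ is the volume of the unit ball.
Since $\{h\le t\}$ has volume $Vt^{p}$,
\[
 \int_{\R^{p}}h^{2}\ex^{-h}\,du=p\,(p+1)!\,V\le2p^{2}\,p!\,V\le8p^{2}m\,(4\pi/\ex)^{p/2}.
\]
The last step uses $\ex\sqrt2<4$ and the standard bounds $p!\le\ex\sqrt{p}\,(p/\ex)^{p}$ and
$v_{p}\le(2\pi\ex/p)^{p/2}$.
Finally, $m^{3}\le18\,\ex^{m^{2}/12}$ and $3/\ex\le\ex^{1/6}$, so \eqref{floor} gives
\[
 \frac{J_{1}}{J_{0}}\le576\,m^{3}(3/\ex)^{p/2}\ex^{-z^{2}/3}
 \le10368\,\ex^{p/8-z^{2}/4}\le10368\,\ex^{-x-11}<\frac{\ex^{-x}}{3}.\qedhere
\]
\end{proof}

\end{document}
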